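\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rset}[1]{[\![#1]\!]}
\newcommand{\cns}{\mathcal{O}}
\newcommand{\unf}[1]{\langle#1\rangle}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\step}{\rightsquigarrow}

\title{Computability of valid proofs by wellfounded induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enqvist proved that every valid proof is computable in a non-wellfounded sequent
calculus for intuitionistic logic with inductive and co-inductive definitions and
ordinal variables. We give a short, self-contained proof of this theorem. Once cuts
are read as closures and fixpoints as bounded quantifiers, it is a wellfounded
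induction with one case for the right rules and one for the left rules and cut.
Monotonicity of fixpoint operators is not needed. We also supply two steps that the
original proof passes over, concerning the constant $\infty$ as a quantifier bound
and the restriction of rewriting to lowest cuts.
\end{abstract}

\maketitle

\section{Introduction}

In a non-wellfounded proof, the work of an induction rule is done by the infinite
branches of the proof tree. Such proofs were studied for the modal $\mu$-calculus
\cite{NW96} and later for inductive definitions \cite{BS11}, and following
Santocanale \cite{San02} they have also been read as recursive programs. On this
reading, the condition imposed on infinite branches should guarantee that a program
does what its type says.

The usual condition follows formula occurrences along a branch and is easily broken
by cuts, which led Baelde et al.\ to introduce bouncing threads \cite{BDKS22}.
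Another approach, due to Dam, Gurov and Sprenger \cite{DG02,SD03}, names the
approximants of fixpoints by ordinal variables and asks for an infinite descending
chain of variables on each infinite branch. Enqvist \cite{Enq26} gave a system of
this kind for intuitionistic logic. In the manner of Tait \cite{Tai67}, he defined a
set $\rset{A}$ of computable derivations for each closed formula $A$. His main
theorem \cite[Theorem~4.9]{Enq26} says that every closed valid proof of $A$ lies in
$\rset{A}$, and his results on normalization and categorical semantics rest on it.

Enqvist's proof, the only one we know for this system, adapts an argument of Das
\cite{Das20}; for related arguments in other systems see \cite{LR16,CD23,CL26}. It
shows that a failure of computability passes from the conclusion of a rule to a
premiss, and iterates this to build an infinite branch. The passage is verified rule
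by rule \cite[Lemma~4.7]{Enq26}. Nine of the nineteen rules are treated in full, each
by its own computation, and the cases for $\mu_R$, $\nu_R$ and $\exists_R$ split again
according to whether the bound is a variable or $\infty$.

In this paper we replace that analysis with a direct induction, which covers all
nineteen rules in about half a page. Two observations make this possible. First, a cut
without assumptions is a closure: a derivation together with an environment for its
assumptions. Apart from the identity, every rule then behaves in one of two ways. A
right rule passes the environment to its premisses, and any other rule extends the
environment and continues with one premiss. Second, the eight rules for fixpoints and
quantifiers need no separate treatment. Each allows either \emph{some} or \emph{every}
ordinal below its bound (Lemma~\ref{l:match}), and the induction uses nothing else
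about them. In particular it never distinguishes $\mu$ from $\exists$, $\nu$ from
$\forall$, or $\infty$ from a variable.

Two preliminary facts are needed: computability is closed under expansion
(Proposition~\ref{p:expansion}), and all large ordinals behave like $\infty$
(Lemma~\ref{l:stable}). They replace Propositions~4.3 and~4.4 of \cite{Enq26}. Both
cover situations that those propositions do not, but which the original proof also
meets; we indicate where. No result of \cite{Enq26} is assumed.

The tools are known ones, and our contribution is the proof assembled from them.
Closures go back to Landin \cite{Lan64}, and cuts are treated as explicit
substitutions by Herbelin \cite{Her95}. Letting canonical proofs justify the other
rules is the idea behind Prawitz's notion of validity \cite{Pra71}. The view of
approximants as bounded quantifiers comes from Sprenger and Dam \cite{SD03}, and Abel
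\cite{Abe12} stressed that it makes monotonicity unnecessary. That a valid proof
becomes wellfounded when annotated with ordinals is implicit in every soundness proof
by infinite descent; Kori \cite{Kor26} gives a general account. Finally,
Lemma~\ref{l:standard} is a weak standardization theorem, proved using parallel steps
as in Takahashi's work \cite{Tak95}.

\section{Proof system}

We recall the system of \cite{Enq26}, in a notation that treats its four binders
together.

\subsection{Formulas}

An \emph{ordinal term} $\alpha,\beta,\dots$ is the constant $\infty$ or one of
countably many \emph{ordinal variables} $a,b,c,\dots$. \emph{Formulas} $A$ and
fixpoint bodies $B$ are generated by
\begin{align*}
A &::= \top \mid A\vee A \mid A\wedge A \mid A\to A \mid \mu^\alpha X.B \mid
\nu^\alpha X.B \mid \exists c<\alpha:A \mid \forall c<\alpha:A,\\
B &::= A \mid X \mid B\vee B \mid B\wedge B \mid A\to B,
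\end{align*}
where a variable annotating a fixpoint is not free in its body. A formula that begins
with a binder $\sharp\in\{\mu,\nu,\exists,\forall\}$ is \emph{bounded}, and $\alpha$
is its \emph{bound}. Its \emph{unfolding} at $\beta$ is
\[
(\sharp^\alpha X.B)\unf{\beta}=B[\sharp^\beta X.B/X],
\qquad
(\sharp c<\alpha:A)\unf{\beta}=A[\beta/c].
\]
A formula is \emph{closed} if it has no free ordinal variables.

\subsection{Constraints and sequents}

A \emph{constraint} $\cns$ is a finite tree of distinct ordinal terms with root
$\infty$. It is \emph{trivial} if it has no other vertex. For terms of $\cns$, we
write $\cns\Vdash\beta<\alpha$ if $\alpha=\infty$ or $\beta$ is a proper descendant of
$\alpha$. Thus $\cns\Vdash\infty<\infty$. Adding a new variable $b$ as a child of
$\alpha$ gives the constraint $\cns+_\alpha b$. In a \emph{sequent}
$\cns,\Gamma\vdash A$, the context $\Gamma$ is a finite set of \emph{assumptions}
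$x:C$ with distinct labels $x$, and all free ordinal variables belong to $\cns$.

\subsection{Proof rules}

The rules and their term notation are as follows. The constraint is suppressed except
in the rules for binders, as no other rule changes it.
\begin{gather*}
\frac{}{\vdash \ax:\top}
\qquad\qquad
\frac{}{y:A\vdash \id(y):A}
\\[1ex]
\frac{\Gamma\vdash u_0:A_0\quad \Delta\vdash u_1:A_1}
     {\Gamma,\Delta\vdash \wedge_R(u_0,u_1):A_0\wedge A_1}
\qquad
\frac{\Gamma,z_0:A_0,z_1:A_1\vdash u:C}
     {\Gamma,y:A_0\wedge A_1\vdash \wedge_L(y,z_0z_1.u):C}
\\[1ex]
\frac{\Gamma\vdash u:A_i}{\Gamma\vdash \vee_R^i(u):A_0\vee A_1}
\qquad
\frac{\Gamma,z:A_0\vdash u_0:C\quad \Gamma,z:A_1\vdash u_1:C}
     {\Gamma,y:A_0\vee A_1\vdash \vee_L(y,z.u_0,z.u_1):C}
\\[1ex]
\frac{\Gamma,x:A_0\vdash u:A_1}{\Gamma\vdash {\to_R}(x.u):A_0\to A_1}
\qquad
\frac{\Gamma\vdash t:A_0\quad \Delta,z:A_1\vdash u:C}
     {\Gamma,\Delta,y:A_0\to A_1\vdash {\to_L}(y,t,z.u):C}
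\\[1ex]
\frac{\cns',\Gamma\vdash u:A\unf{\beta}}{\cns,\Gamma\vdash \sharp_R(u):A}
\qquad
\frac{\cns',\Gamma,z:A\unf{\beta}\vdash u:C}
     {\cns,\Gamma,y:A\vdash \sharp_L(y,z.u):C}
\\[1ex]
\frac{\Gamma\vdash u:C}{\Gamma,y:A\vdash \mathsf W(y,u):C}
\qquad
\frac{\Gamma,z_0:A,z_1:A\vdash u:C}{\Gamma,y:A\vdash \mathsf C(y,z_0z_1.u):C}
\\[1ex]
\frac{\Gamma_1\vdash t_1:A_1\quad\cdots\quad\Gamma_n\vdash t_n:A_n\quad
      \Delta,z_1:A_1,\dots,z_n:A_n\vdash u:C}
     {\Gamma_1,\dots,\Gamma_n,\Delta\vdash u\{t_1/z_1,\dots,t_n/z_n\}:C}
\end{gather*}
In $\sharp_R$ and $\sharp_L$, the formula $A$ begins with $\sharp$ and has bound
$\alpha$. These rules are of two kinds.
\begin{itemize}
\item In the \emph{witness rules} $\mu_R,\exists_R,\nu_L,\forall_L$, we have
$\cns'=\cns$ and $\cns\Vdash\beta<\alpha$.
\item In the \emph{eigenvariable rules} $\mu_L,\exists_L,\nu_R,\forall_R$, the term
$\beta$ is a new variable and $\cns'=\cns+_\alpha\beta$.
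\end{itemize}
We count $\ax$ as a right rule, and $\mathsf W$ and $\mathsf C$ as left rules. The
other left rules are \emph{logical}. The last rule is the \emph{cut}, written
$\mathsf{cut}(\vec t,\vec z,u)$ in \cite{Enq26}. A cut with $n=0$ stands for $u$
itself, as it tacitly does there. Bound labels and eigenvariables are renamed freely
to avoid clashes.

\begin{defi}
A \emph{derivation} is a finite or infinite tree built from these rules. It is
\emph{valid}, or a \emph{proof}, if for each infinite branch there are variables
$a_0,a_1,\dots$ such that each inequality $a_{i+1}<a_i$ holds in some constraint on
the branch. It is \emph{closed} if its end sequent has trivial constraint and no
assumptions, and \emph{canonical} if it ends with a right rule.
\end{defi}

We call the immediate subderivations of a derivation its premisses. Since constraints
only grow along branches, the premisses of a proof are proofs.

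\section{Cut reductions}

In this section we recall how derivations compute, and compare the strategy used in
\cite{Enq26} with unrestricted rewriting.

\subsection{Reduction rules}

If $b$ is a child of $\infty$ in the end sequent of $u$, we may replace $b$ by
$\infty$ throughout $u$, merging its vertex with the root in each constraint. This
preserves all inequalities, so the result is a derivation. Repeating it until the end
sequent has trivial constraint gives the derivation $u_\infty$.

An \emph{environment} $\sigma$ is a finite list of entries $\sigma(x)/x$, where each
$\sigma(x)$ is a derivation without assumptions. In the \emph{closure} $u\{\sigma\}$
we omit the entries whose labels are not assumptions of $u$. The reduction rules apply
to cuts whose conclusion has no assumptions, as in the sequent displays of
\cite[Section~3.3]{Enq26}. They are
\begin{align}
\id(y)\{\sigma\}&\step\sigma(y),\tag{I}\\
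r(u_1,\dots,u_n)\{\sigma\}&\step r(u_1\{\sigma\},\dots,u_n\{\sigma\})
  \quad\text{for a right rule $r$},\tag{R}\\
u\{\sigma\}&\step u'\{\sigma,\tau\},\tag{L}
\end{align}
where the instances of (L) are given by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l@{\qquad}l@{\qquad}l}
u & \sigma(y) & \tau\\ \hline
u'\{t_1/z_1,\dots,t_n/z_n\} & & t_1\{\sigma\}/z_1,\dots,t_n\{\sigma\}/z_n\\
\mathsf W(y,u') & p & \text{empty}\\
\mathsf C(y,z_0z_1.u') & p & p/z_0,\ p/z_1\\
\wedge_L(y,z_0z_1.u') & \wedge_R(p_0,p_1) & p_0/z_0,\ p_1/z_1\\
\vee_L(y,z.u_0,z.u_1),\ \ u'=u_i & \vee_R^i(p) & p/z\\
{\to_L}(y,t,z.u') & {\to_R}(x.p) & p\{t\{\sigma\}/x\}/z\\
\sharp_L(y,z.u') & \sharp_R(p) & p/z
\end{array}
\]
The rules involving $\sharp$ apply only when the bound and any witness are $\infty$,
which is automatic for a closed cut. In (R), an eigenvariable of $r$ is added to the
constraints in $\sigma$. In the last row of the table, exactly one of $\sharp_L$ and
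$\sharp_R$ has an eigenvariable, and the reduction replaces it by $\infty$ in $u'$ or
$p$ respectively.

The first row of the table is missing from the list of rules in \cite{Enq26}, but is
used there under the name ``cut permutation'' in the proof of Lemma~4.7. It has to be
included. Otherwise the finite proof
\[
\wedge_L(y,z_0z_1.\mathsf W(z_0,\id(z_1)))\,\{\id(x)/y\}\,\{\wedge_R(\ax,\ax)/x\}
\]
of $\vdash\top$ would be irreducible, and the theorem would fail.

\begin{defi}
A \emph{redex} is a cut to which a reduction rule applies. We write $u\red v$ if $v$
arises from $u$ by finitely many steps, each contracting a redex. We write
$u\longrightarrow v$ if this can be done by contracting only \emph{lowest} redexes,
those not contained in another redex.
\end{defi}

\subsection{Lowest cuts}\label{s:lowest}

Computability is defined in \cite{Enq26} from $\longrightarrow$. The next lemma will
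let us reason with $\red$ instead. Write $u\Rightarrow v$ for a \emph{parallel step},
which contracts finitely many disjoint redexes, possibly none. Thus $u\red v$ if and
only if $u\Rightarrow^n v$ for some $n$. Rewriting preserves end sequents. Replacing a
variable by $\infty$, or adding a variable to the constraints, turns an instance of a
reduction rule into another instance, so both operations preserve $\Rightarrow$.

\begin{lem}\label{l:standard}
If $u$ is closed, $v$ is canonical and $u\Rightarrow^n v$, then
$u\longrightarrow w\Rightarrow^n v$ for some canonical $w$. Moreover, no derivation
before $w$ in the sequence $u\longrightarrow w$ is canonical.
\end{lem}

\begin{proof}
By induction on $n$. If no step contracts the root, take $w=u$. Otherwise split the
sequence at the first step that does:
\[
u\Rightarrow^k s\step t\Rightarrow^{n-k-1}v.
\]
Then $u$ is a cut whose premisses rewrite to those of $s$ in $k$ parallel steps. Its
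last premiss has assumptions, so it is never a redex and keeps its last rule. If that
rule is not a logical left rule, put $s'=u$. If it is a logical left rule on $y$, the
entry for $y$ in $s$ is canonical. Use the induction hypothesis for $k$ to make the
entry for $y$ in $u$ canonical, and call the resulting cut $s'$. The root is not a
redex until this is done, so $u\longrightarrow s'$.

In both cases $s'$ is a redex for the same rule as $s$, and the derivations filling
the letters of that rule in $s'$ rewrite to those in $s$ in $k$ parallel steps. Their
copies in the contractum are disjoint, so $s'\step t'\Rightarrow^k t$ for some $t'$.
All derivations on the way from $u$ to $s'$ are cuts, and $t'\Rightarrow^{n-1}v$. The
induction hypothesis applied to $t'$ now gives $w$.
\end{proof}

\section{Computability}

We now define the computable derivations and show that they include the closed proofs.

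\subsection{Definition of computability}

Let $D$ denote the set of derivations, and fix any ordinal $\Omega$ with
$|\Omega|>|D|$. An \emph{extended formula} may also use ordinals $\le\Omega$ as
ordinal terms. Replacing these by $\infty$ in $A$ gives a formula $\underline A$. The
\emph{range} of a closed bounded extended formula is the set of ordinals below its
bound, where $\infty$ counts as $\Omega$ on a fixpoint and as $\Omega+1$ on a
quantifier.

\begin{defi}\label{d:comp}
For a closed extended formula $A$, the set $\rset A$ of \emph{computable} derivations
consists of all $u$ such that $u\longrightarrow v$ for some value $v$ of $A$. The
\emph{values} of $A$ are the closed derivations of $\vdash\underline A$ of the
following forms:
\begin{itemize}
\item $\ax$, if $A=\top$;
\item $\wedge_R(p_0,p_1)$ with $p_0\in\rset{A_0}$ and $p_1\in\rset{A_1}$, if
$A=A_0\wedge A_1$;
\item $\vee_R^i(p)$ with $p\in\rset{A_i}$, if $A=A_0\vee A_1$;
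\item ${\to_R}(x.p)$ with $p\{s/x\}\in\rset{A_1}$ for all $s\in\rset{A_0}$, if
$A=A_0\to A_1$;
\item $\sharp_R(p)$ with $p_\infty\in\rset{A\unf\rho}$ for \emph{some} $\rho$ in the
range of $A$, if $A$ begins with $\sharp\in\{\mu,\exists\}$;
\item $\sharp_R(p)$ with $p_\infty\in\rset{A\unf\rho}$ for \emph{every} $\rho$ in the
range of $A$, if $A$ begins with $\sharp\in\{\nu,\forall\}$.
\end{itemize}
\end{defi}

This is a recursion on the length of $A$, with a side recursion on the range when $A$
is a fixpoint $\sharp^\alpha X.B$. Indeed, $A\unf\rho$ is then built by
$\wedge,\vee,\to$ from $\sharp^\rho X.B$ and formulas shorter than $A$. The sets are
those of \cite[Definition~4.2]{Enq26}. There, $\rset{\mu^\infty X.B}$ is the union of
the sets $\rset{\mu^\xi X.B}$ for $\xi\le\Omega$. These grow with the range, so their
union is $\rset{\mu^\Omega X.B}$, and dually for $\nu$.

\begin{prop}\label{p:expansion}
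If $u\red v$ and $v\in\rset A$, then $u\in\rset A$.
\end{prop}

\begin{proof}
By induction along the recursion in Definition~\ref{d:comp}. We may assume that $v$ is
a value. Lemma~\ref{l:standard} gives $u\longrightarrow w\red v$ with $w$ canonical.
So $w$ and $v$ end with the same rule, and $q\red p$ for corresponding premisses. This
implies $q\{s/x\}\red p\{s/x\}$ and $q_\infty\red p_\infty$, so by the induction
hypothesis $w$ is a value too.
\end{proof}

With $\longrightarrow$ in place of $\red$ this is trivial, and that is the version
stated in \cite{Enq26}. However, the cases for left rules there rewrite an entry of a
cut until it is a value, whereas $\longrightarrow$ must stop once the entry is
canonical. A reader content to define computability from $\red$ gets
Proposition~\ref{p:expansion} for free and can omit Section~\ref{s:lowest}.

\subsection{Ordinal annotations}

An \emph{annotation} $f$ maps some ordinal variables to ordinals $\le\Omega$ or to
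$\infty$, which we regard as greater than all ordinals. We put $f(\infty)=\infty$, and
write $A_f$ for the result of substituting $f(a)$ for each free variable $a$ of $A$.
Note that $\underline{A_f}$ does not depend on $f$. An annotation is \emph{faithful}
for a sequent with constraint $\cns$ if its domain is the set of variables of $\cns$,
it maps them to ordinals, and $\cns\Vdash a<b$ implies $f(a)<f(b)$.

\begin{lem}\label{l:stable}
For each formula $A$ there is $\lambda<\Omega$ such that $\rset{A_f}$ depends only on
the truncated values $\min(f(a),\lambda)$, for $a$ free in $A$.
\end{lem}

\begin{proof}
The cardinal $\kappa=|D|^+$ is regular and at most $\Omega$. We find $\lambda<\kappa$
by induction on $A$. If an ordinal works then so does any larger one, so we can choose
$\lambda<\kappa$ that works for all proper subformulas of $A$. If $A$ is not bounded,
it works for $A$.

If $A$ begins with a quantifier, then $\lambda+1$ works. Indeed, the sets
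$\rset{A_f\unf\rho}$ depend only on the truncations of $f$ and $\rho$ at $\lambda$, so
all ranges that contain $\lambda$ give the same family of sets.

Let $A=\sharp^\alpha X.B$. For $\xi\le\Omega$, let $S_\xi$ be the union (for $\mu$) or
the intersection within $D$ (for $\nu$) of the sets $\rset{A_f\unf\rho}$ with
$\rho<\xi$. The set $S_\xi$ determines $\rset{\sharp^\xi X.B_f}$, which together with
the sets for the proper subformulas determines $\rset{A_f\unf\xi}$. Hence the sequence
$(S_\xi)$ depends only on the truncation of $f$ at $\lambda$, and is constant from the
first $\xi$ with $S_\xi=S_{\xi+1}$. This $\xi$ is below $\kappa$, since the sequence
is an increasing or decreasing sequence of subsets of $D$. There are fewer than
$\kappa$ truncations, so by regularity some $\lambda'$ with
$\lambda\le\lambda'<\kappa$ bounds all these $\xi$. This $\lambda'$ works for $A$.
\end{proof}

The corresponding statement in \cite{Enq26} concerns fixpoints only. Quantifiers must
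be covered as well: substituting $\infty$ and $\Omega$ for $c$ in $\exists d<c:A$
gives formulas with different ranges, which are identified without argument in the
case for $\exists_R$ there.

Now consider an instance of $\sharp_R$ or $\sharp_L$ that unfolds $A$ at $\beta$, and
let $f$ be faithful for its conclusion. Call an ordinal $\rho$ in the range of $A_f$
\emph{allowed} if $f$ has an extension $g$, faithful for the premiss, with
$\rset{A\unf\beta_g}=\rset{A_f\unf\rho}$.

\begin{lem}\label{l:match}
An eigenvariable rule allows every ordinal in the range of $A_f$, and a witness rule
allows at least one.
\end{lem}

\begin{proof}
We have $A\unf\beta_g=A_f\unf{g(\beta)}$. For an eigenvariable rule, put
$g(\beta)=\rho$. For a witness rule, put $g=f$. If the bound $\alpha$ is a variable,
so is $\beta$, and we take $\rho=f(\beta)<f(\alpha)$. If it is $\infty$, take
$\rho=\min(f(\beta),\lambda)$, where $\lambda$ is given by Lemma~\ref{l:stable} for
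the formula $A\unf c$ with $c$ new.
\end{proof}

\subsection{Computability of valid proofs}

We abbreviate $u_\infty\{\sigma\}$ by $u\cdot\sigma$.

\begin{prop}\label{p:main}
Let $u$ be a proof of $\cns,\Gamma\vdash A$, let $f$ be faithful for this sequent, and
let $\sigma(x)\in\rset{C_f}$ for each assumption $x:C$ in $\Gamma$. Then
$u\cdot\sigma\in\rset{A_f}$.
\end{prop}

\begin{proof}
Put $(u',g)\prec(u,f)$ if $u'$ is a premiss of $u$ and $g$ is an extension of $f$ that
is faithful for the end sequent of $u'$. An infinite descending sequence would follow
an infinite branch of a proof, and the union of its annotations would map the
descending chain of variables on that branch to a descending chain of ordinals. So we
may use induction on $\prec$, for all $\sigma$ at once. Extending $f$ changes neither
$A_f$ nor the hypothesis on $\sigma$.

We use Proposition~\ref{p:expansion} throughout. It settles the identity axiom, by
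(I). Below, when $\Gamma$ is empty, the two sides of (R) or (L) are equal and no step
is needed.

\medskip\noindent\textbf{Right rules.}
Let $u=r(u_1,\dots,u_n)$. By (R),
\[
u\cdot\sigma\red r(p_1,\dots,p_n),\qquad\text{where }(p_i)_\infty=u_i\cdot\sigma,
\]
and $(p_i)_\infty=p_i$ unless $r$ has an eigenvariable. We claim that
$r(p_1,\dots,p_n)$ is a value of $A_f$. For $\ax$ this is trivial, and for $\wedge_R$
and $\vee_R^i$ it is the induction hypothesis. For $\to_R$ it is the induction
hypothesis with the environments $\sigma,s/x$, because (L) gives
$p_1\{s/x\}\red u_1\cdot(\sigma,s/x)$. For $\sharp_R$, the induction hypothesis gives
$(p_1)_\infty\in\rset{A_f\unf\rho}$ for each allowed $\rho$. By Lemma~\ref{l:match},
this covers some $\rho$ in the range for $\mu$ and $\exists$, and every $\rho$ in the
range for $\nu$ and $\forall$, as required.

\medskip\noindent\textbf{Left rules and cut.}
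If $u$ ends with a logical left rule on $y:C$, we may first rewrite $\sigma(y)$, and
so assume that it is a value of $C_f$. In all cases (L) then gives
\[
u\cdot\sigma\red u'\cdot(\sigma,\tau),
\]
where $u'$ is a premiss of $u$ with right-hand formula $A$. By the induction
hypothesis, it suffices to find $g$ with $(u',g)\prec(u,f)$ such that
$\tau(z)\in\rset{E_g}$ for each new assumption $z:E$ of $u'$.

Unless the rule is $\sharp_L$, take $g=f$. For a premiss $t$ of a cut or of $\to_L$
other than $u'$, the induction hypothesis shows that $t\cdot\sigma$ is computable.
Each entry of $\tau$ is such a derivation, or $\sigma(y)$ itself, or a premiss of the
value $\sigma(y)$, or $p\{t\cdot\sigma/x\}$ where $\sigma(y)={\to_R}(x.p)$. So it lies
in the required set, by the hypothesis on $\sigma$ and the definition of values.

For $\sharp_L$ we have $\sigma(y)=\sharp_R(p)$, and the only entry is $p_\infty$. We
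need an ordinal $\rho$ in the range of $C_f$ that is allowed and satisfies
$p_\infty\in\rset{C_f\unf\rho}$. For $\mu$ and $\exists$, every $\rho$ has the first
property, by Lemma~\ref{l:match}, and some $\rho$ has the second, since $\sigma(y)$ is
a value. For $\nu$ and $\forall$, some $\rho$ has the first and every $\rho$ has the
second.
\end{proof}

Enqvist's theorem is the case of a closed proof.

\begin{thm}
Every closed valid proof of $\vdash A$ belongs to $\rset A$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{p:main} with $f$ and $\sigma$ empty.
\end{proof}

\section{Conclusion}

We have obtained the computability theorem of \cite{Enq26} for the whole system, for
rewriting at lowest cuts, and for every admissible choice of $\Omega$. Validity is
used once, to make the order $\prec$ wellfounded. The size of $\Omega$ is also used
once, in Lemma~\ref{l:stable}. Positivity of $X$ is not used at all, so the same proof
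applies if the grammar of fixpoint bodies is extended by $B\to B$.

We have not addressed the two questions left open in \cite{Enq26}: full cut
elimination, and the representation of bouncing threads by ordinal variables. For the
first, the argument would have to be extended to cuts with open assumptions, which can
no longer be treated simply as closures.

\end{document}
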